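\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\git}{/\!\!/}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}

\title[The gradient morphism]{Invariants of forms and invariants of tensors:\\
the gradient morphism is a closed immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sending a form of degree $d$ in $n$ variables to the span of its partial derivatives defines a morphism from the GIT moduli space of hypersurfaces to a GIT quotient of a Grassmannian. We show that this morphism is a closed immersion for all $n\ge 2$ and $d\ge 3$. This answers a question of Fedorchuk and Isaev; the case $n=2$ is due to Alper and Isaev. We deduce it from a stronger statement: in every sufficiently large degree divisible by $n$, each $\SL_n$-invariant of symmetric or alternating $d$-tensors extends to an $(\SL_n)^d$-invariant of arbitrary $d$-tensors. We also show that small degrees have to be excluded. For instance, quartic threefolds have an invariant of degree $10$ which is not a combinant of the partial derivatives.
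\end{abstract}

\maketitle

The ground field is $\C$. Throughout, $V$ is a vector space of dimension $n\ge2$ with basis $x_1,\dots,x_n$, and $d\ge 3$ is an integer. We regard $S^dV$ both as the space of forms of degree $d$ in the $x_i$ and as the space of symmetric tensors in $V^{\otimes d}$. Likewise $\wedge^dV$ is the space of alternating tensors. Reductive groups need not be connected. For a representation $U$ of such a group $K$ we write $\C[U]$ for the ring of polynomial functions on $U$, and $U\git K$ and $\bbP(U)\git K$ for the Spec and the Proj of $\C[U]^K$.

\section{\bf Introduction}

This paper is about the \emph{gradient morphism}
\[
\overline\nabla\colon \bbP(S^dV)\git\SL(V)\longrightarrow \Gr(n,S^{d-1}V)\git \SL(V),
\qquad f\longmapsto \Bigl\langle \frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_n}\Bigr\rangle .
\]
Its source is the GIT compactification of the moduli space of smooth hypersurfaces of degree $d$ in $\bbP^{n-1}$. The quotient of the Grassmannian is taken with respect to the Pl\"ucker embedding.

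That the Jacobian ideal of a form determines the form up to a linear change of variables is familiar from the work of Mather and Yau \cite{MY} and of Donagi \cite{Do}. The corresponding problem for moduli schemes came out of the programme of Eastwood and Isaev \cite{EI}, and of Alper and Isaev \cite{AI1}, \cite{AI2}, for reading off the invariants of a form from its Milnor algebra. Fedorchuk \cite{Fe} proved that a semistable form has a semistable gradient, so that $\overline\nabla$ is defined everywhere. The morphism is finite and injective, and is therefore the normalisation of its image; see \cite{FI1}, \cite{FI2}. What remained is the following question, for which we refer to \cite{FI2} and to Isaev's list of open problems \cite{Is}.
\begin{quotation}
\emph{Is $\overline\nabla$ a closed immersion? Equivalently, is its image normal?}
\end{quotation}
Alper and Isaev \cite{AI2} gave a positive answer for binary forms, by a local study at $x_1^d+x_2^d$. We know of no earlier answer for general $n$.

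We do three things.
\begin{enumerate}
\item[{\bf 1.}] We prove that $\overline\nabla$ is always a closed immersion (Theorem~\ref{thm:grad}), as a consequence of a restriction theorem for invariants of tensors (Theorem~\ref{thm:main}).
\item[{\bf 2.}] We show that the underlying map of graded rings is nevertheless not surjective in general, and for even $d$ we identify its cokernel (Section~\ref{s:exc}).
\item[{\bf 3.}] We deduce that the Grothendieck residue of the Milnor algebra gives an immersion of the moduli space of smooth hypersurfaces (Corollary~\ref{cor:ass}).
\end{enumerate}

\subsection{Forms and tensors}
An invariant of forms $f$ is a \emph{combinant of the partial derivatives} if it is obtained by evaluating an $\SL(V)$-invariant polynomial in the Pl\"ucker coordinates at $\partial f/\partial x_1\wedge\dots\wedge\partial f/\partial x_n$. The discriminant is the classical example. The degree of a combinant is a multiple of $n$. We prove that in large degree this is the only obstruction. In fact the restriction map
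\[
\C[V^{\otimes d}]^{\SL(V)^d}\longrightarrow \bigoplus_{k\ge0}\C[S^dV]^{\SL(V)}_{kn}
\]
has a finite dimensional cokernel, and its image consists of combinants. The statement about the cokernel also holds for alternating tensors, and for joint invariants of several tensors.

\subsection{Direct sums}
The difficulty lies at the forms $f_1+\dots+f_r$ whose summands involve disjoint sets of variables. At such a form the stabiliser in $\SL(V)^d$ exceeds the stabiliser in $\SL(V)$ by a torus. On a Luna slice one therefore has to compare the invariants of a torus with the invariants of a finite subgroup on a subspace. Such a comparison can produce a cusp. If $\C^\times$ acts on $\C^3$ with weights $1,-1,-2$, its invariants restrict on the diagonal line to $\C[s^2,s^3]$.

In our situation the torus weights are indexed by words of length $d$ in $r$ letters. A coordinate on the symmetric slice determines only how often each letter occurs, and we show that it can be extended with the weight of \emph{any} ordering of these letters. K\H{o}nig's theorem on regular bipartite graphs then lets us order the letters in the factors of an invariant monomial so that the weights cancel.

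\subsection{Exceptional degrees}
For $n=2$ the displayed restriction map is onto, by a theorem of Kempe (Remark~\ref{rem:kempe}). One might hope to answer the question by extending this to all $n$, but the extension is false. For even $d$ and every large $k$, there are infinitely many $n$ for which some invariant of degree $kn$ is not a combinant (Theorem~\ref{thm:exc}). We do not give an explicit bound for the last exceptional degree, and we construct exceptions only for even $d$.

\section{\bf Preliminaries}

\subsection{The groups}\label{ss:groups}
Fix a non-zero finite dimensional vector space $W$, on which all our groups act trivially. The gradient morphism needs only $W=\C$. Let $\varepsilon$ be the trivial character or the sign character of the symmetric group $\fS_d$. Set
\[
Y=V^{\otimes d}\otimes W,\qquad X=\{t\in Y\mid \sigma t=\varepsilon(\sigma)t \text{ for all }\sigma\in\fS_d\},
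\]
and let $\pi=\frac1{d!}\sum_\sigma\varepsilon(\sigma)\sigma$ be the projection of $Y$ onto $X$. For $A\in\End(V)$ let $A^{(j)}$ denote $A$ acting on the $j$-th factor of $Y$. For $t\in X$ we have
\stepcounter{thm}
\begin{equation*}\label{eq:perm}\tag{\thethm}
\sigma(A^{(j)}t)=\varepsilon(\sigma)A^{(\sigma j)}t,\qquad
\pi(A^{(j)}t)=\frac1d\sum_{i=1}^dA^{(i)}t .
\end{equation*}

It is convenient to work with the reductive groups
\[
\wt G=\Bigl\{(g_1,\dots,g_d)\in\GL(V)^d\Bigm| \prod_j\det g_j=1\Bigr\},\qquad
G=\{g\in\GL(V)\mid (\det g)^d=1\}.
\]
The group $\wt G$ acts on $Y$ factor by factor. We embed $G$ diagonally in $\wt G$; it preserves $X$.

An element of $\wt G$ acts on $Y$ as an element of $\SL(V)^d$ followed by an $n$-th root of unity, and such a scalar also comes from $\SL(V)^d$. Thus $\wt G$ and $\SL(V)^d$ have the same image in $\GL(Y)$. The group $G$ is generated by $\SL(V)$ and the scalars $\lambda$ with $\lambda^{nd}=1$. These scalars act on $X$ by $\lambda^d$, which runs through the $n$-th roots of unity. Hence
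\stepcounter{thm}
\begin{equation*}\label{eq:rings}\tag{\thethm}
\C[Y]^{\wt G}=\C[Y]^{\SL(V)^d},\qquad \C[X]^G=\bigoplus_{k\ge0}\C[X]^{\SL(V)}_{kn}.
\end{equation*}

For $t\in X$ the tangent spaces to the two orbits of $t$ are
\[
\wt\fg t=\sum_{j}\{A^{(j)}t\mid A\in\mathfrak{sl}(V)\},\qquad
\fg t=\Bigl\{\sum_jA^{(j)}t\Bigm| A\in\mathfrak{sl}(V)\Bigr\}.
\]
By \eqref{eq:perm}, the space $\wt\fg t$ is stable under $\fS_d$, and
\stepcounter{thm}
\begin{equation*}\label{eq:tangent}\tag{\thethm}
X\cap\wt\fg t=\pi(\wt\fg t)=\fg t .
\end{equation*}

\subsection{Closed orbits and slices}\label{ss:luna}
Let $U$ be a representation of a reductive group $K$, with Lie algebra $\mathfrak k$. The points of $U\git K$ correspond to the closed orbits. We use three standard theorems.
\begin{enumerate}
\item[(a)] (Kempf--Ness \cite{KN}.) Give $U$ a Hermitian inner product invariant under a maximal compact subgroup. An orbit is closed if and only if it contains a vector $u$ with $\langle\xi u,u\rangle=0$ for all $\xi\in\mathfrak k$.
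\item[(b)] (Matsushima \cite{Ma}.) If $Ku$ is closed, then the stabiliser $K_u$ is reductive.
\item[(c)] (Luna \cite{Lu}.) Suppose $Ku$ is closed, and let $S$ be a $K_u$-stable complement of $\mathfrak ku$ in $U$. Then the morphism $S\git K_u\to U\git K$ induced by $s\mapsto u+s$ is \'etale at the origin.
\end{enumerate}

\section{\bf Orbits and stabilisers}\label{s:orbits}

The results of this section are known in various forms. We prove them in the form in which they will be used.

\subsection{Closed orbits}
Call $t\in X$ \emph{concise} if $A^{(1)}t=0$ implies $A=0$. For gradients of forms, the next lemma should be compared with \cite{Fe}.

\begin{lem}\label{lem:closed}
Let $t\in X$ be non-zero, with $Gt$ closed. Then $\wt Gt$ is closed in $Y$, and $t$ is concise.
\end{lem}

\proof
Choose Hermitian inner products on $V$ and $W$. They induce one on $Y$, for which $\fS_d$ acts by unitary maps. By \ref{ss:luna}\,(a) we may move $t$ in its $G$-orbit so that $\sum_j\langle A^{(j)}t,t\rangle=0$ for all $A\in\mathfrak{sl}(V)$. By \eqref{eq:perm} the $d$ summands are equal, so each is zero. Applying \ref{ss:luna}\,(a) to $\SL(V)^d$, we see that $\wt Gt$ is closed.

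Suppose $A^{(1)}t=0$ with $A\neq0$. By \eqref{eq:perm} we have $A^{(j)}t=0$ for all $j$, so that $t\in(\ker A)^{\otimes d}\otimes W$. A one-parameter subgroup of $\SL(V)$ acting with positive weight on the proper subspace $\ker A$ takes $t$ to $0$ in the limit. This is impossible, since $Gt$ is closed and $t\ne0$.
\qed

\subsection{The centre of a tensor}
Let $t\in X$ be concise. Following Harrison \cite{Ha}, define the \emph{centre} of $t$ to be
\[
Z=\{A\in\End(V)\mid A^{(1)}t=A^{(2)}t=\dots=A^{(d)}t\}.
\]
By \eqref{eq:perm}, a single equality $A^{(i)}t=A^{(j)}t$ with $i\neq j$ is enough for $A$ to lie in $Z$.

\begin{lem}\label{lem:centre}
The centre $Z$ is a commutative subalgebra of $\End(V)$, and
\[
z_1^{(1)}z_2^{(2)}\cdots z_d^{(d)}\,t=(z_1z_2\cdots z_d)^{(1)}t\qquad(z_1,\dots,z_d\in Z).
\]
\end{lem}

\proof
Operators acting on different factors commute. For $A,B\in Z$, since $d\geq3$,
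\[
(AB)^{(1)}t=A^{(1)}B^{(3)}t=B^{(3)}A^{(2)}t=(AB)^{(2)}t .
\]
Thus $AB\in Z$, and likewise $BA\in Z$. Moreover
\[
(AB)^{(1)}t=A^{(1)}B^{(2)}t=B^{(2)}A^{(2)}t=(BA)^{(1)}t,
\]
so $AB=BA$ by conciseness. The last assertion follows by moving the $z_j$ to the first factor one at a time.
\qed

\smallskip
Let $Z^\times$ be the group of units of $Z$. By the Cayley--Hamilton theorem it equals $Z\cap\GL(V)$. Set
\[
T=\{(z_1,\dots,z_d)\in (Z^\times)^d\mid z_1\cdots z_d=1\}.
\]
This is a closed subgroup of $\wt G$, and it fixes $t$ by Lemma~\ref{lem:centre}. The next lemma is a version of the theorem of Belitskii and Sergeichuk \cite{BS} that equivalent symmetric or alternating tensors are congruent.

\begin{lem}\label{lem:congr}
If $\gamma\in\wt G$ and $\gamma t\in X$, then $\gamma=g\tau$ with $g\in G$ and $\tau\in T$. In particular $X\cap\wt Gt=Gt$.
\end{lem}

\proof
Write $\gamma=(g_1,\dots,g_d)$ and $z_j=g_1^{-1}g_j$. Fix $j\ne1$, and let $\gamma'$ be obtained from $\gamma$ by exchanging the entries $g_1$ and $g_j$. Applying the transposition $(1\,j)$ to $\gamma t$, and using that both $t$ and $\gamma t$ lie in $X$, we get $\gamma't=\gamma t$. Now apply the inverse of the tuple which has $g_1$ in places $1$ and $j$ and agrees with $\gamma$ elsewhere. The result is $z_j^{(1)}t=z_j^{(j)}t$. Hence $z_j\in Z^\times$.

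Every unit of a finite dimensional commutative $\C$-algebra has a $d$-th root. Choose $u\in Z^\times$ with $u^d=z_1\cdots z_d$, and set $g=g_1u$ and $\tau=(u^{-1}z_1,\dots,u^{-1}z_d)$. Then $\tau\in T$ and $\gamma=g\tau$. Since $\gamma$ and $\tau$ are in $\wt G$, we have $g\in G$.
\qed

\subsection{Stabilisers of closed orbits}

\begin{prop}\label{prop:stab}
Let $t\in X$ be non-zero, with $Gt$ closed. Let $H\subset G$ and $\wt H\subset\wt G$ be its stabilisers.
\begin{enumerate}
\item[(a)] The groups $H$ and $\wt H$ are reductive, $T$ is normal in $\wt H$, and $\wt H=HT$.
\item[(b)] There is a decomposition $V=V_1\oplus\dots\oplus V_r$ such that $Z\cong\C^r$ consists of the endomorphisms which act by a scalar on each $V_i$. Moreover $t=t_1+\dots+t_r$ with $t_i\in V_i^{\otimes d}\otimes W$.
\end{enumerate}
\end{prop}

\proof
Both groups are reductive by Lemma~\ref{lem:closed} and \ref{ss:luna}\,(b). Lemma~\ref{lem:congr} gives $\wt H=HT$. Conjugation by $H$ preserves $Z$, so $T$ is normal. This proves (a).

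It follows that $T\cong (Z^\times)^{d-1}$ is reductive. If $\mathfrak r$ is the nilradical of $Z$, then $(1+\mathfrak r)^{d-1}$ is a connected unipotent normal subgroup of $T$. Hence $\mathfrak r=0$ and $Z\cong\C^r$. Let $p_1,\dots,p_r$ be the primitive idempotents of $Z$, and put $V_i=p_iV$. By Lemma~\ref{lem:centre}, $p_{i_1}^{(1)}\cdots p_{i_d}^{(d)}t=0$ unless $i_1=\dots=i_d$. This proves (b).
\qed

\section{\bf Invariants on the normal space}\label{s:normal}

In this section $t$ is as in Proposition~\ref{prop:stab}, whose notation we keep. Let
\[
N=X/\fg t,\qquad \wt N=Y/\wt\fg t .
\]
These are representations of $H$ and $\wt H$ respectively. By \eqref{eq:tangent} the natural $H$-equivariant map $N\to\wt N$ is injective.

\subsection{Words and contents}\label{ss:words}
A \emph{word} is a map $w\colon\{1,\dots,d\}\to\{1,\dots,r\}$. Its \emph{content} is the vector $a=(a_1,\dots,a_r)$ with $a_i=|w^{-1}(i)|$. We call $w$ and $a$ \emph{mixed} if $w$ is not constant. Set
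\[
Y_w=V_{w(1)}\otimes\dots\otimes V_{w(d)}\otimes W,
\]
and let $q_w\colon Y\to Y_w$ be the projection. Let $Y_0$ be the sum of the $Y_w$ over the constant words, and put $X_0=X\cap Y_0$. For a mixed content $a$, let $X_a$ be the intersection of $X$ with the sum of the $Y_w$ over the words of content $a$. Then
\[
Y=Y_0\oplus\bigoplus_{w\text{ mixed}}Y_w,\qquad X=X_0\oplus\bigoplus_{a\text{ mixed}}X_a .
\]

The tangent spaces respect these decompositions. Indeed, if $A\in\mathfrak{sl}(V)$ preserves every $V_i$, then $A^{(j)}t\in Y_0$. If $A\in\Hom(V_i,V_l)\subset\mathfrak{sl}(V)$ with $l\ne i$, then $A^{(j)}t=A^{(j)}t_i$ lies in $Y_{w(i,l,j)}$, where $w(i,l,j)$ is the word with $l$ in place $j$ and $i$ in all other places. We therefore have decompositions
\[
\wt N=\wt N_0\oplus\bigoplus_{w\text{ mixed}}\wt N_w,\qquad N=N_0\oplus\bigoplus_{a\text{ mixed}}N_a .
\]
The injection $N\to\wt N$ takes $N_0$ into $\wt N_0$. It takes $N_a$ into the sum of the $\wt N_w$ with $w$ of content $a$.

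\begin{lem}\label{lem:each}
Let $a$ be a mixed content. For every word $w$ of content $a$, the map $N_a\to\wt N_w$ induced by $q_w$ is injective.
\end{lem}

\proof
The group $\fS_d$ permutes the words of content $a$ transitively. Hence an element of $X_a$ is determined by any one of its components, that is, $q_w$ is injective on $X_a$.

Let $x\in X_a$ with $q_w(x)\in\wt\fg t$. If $w$ is not of the form $w(i,l,j)$, then $Y_w\cap\wt\fg t=0$, and so $x=0$. Suppose $w=w(i,l,j)$. Since $d\ge3$, the triple $(i,l,j)$ is determined by $w$. Therefore $q_w(x)=A^{(j)}t$ for some $A\in\Hom(V_i,V_l)$. The tensor $x'=\sum_hA^{(h)}t$ lies in $X_a\cap\fg t$, and $q_w(x')=A^{(j)}t$. Thus $x=x'\in\fg t$.
\qed

\subsection{Ordering the letters}

\begin{lem}\label{lem:konig}
Let $a^1,\dots,a^s$ be contents, not necessarily distinct. Suppose that $a^1+\dots+a^s=(dc_1,\dots,dc_r)$ for integers $c_i$. Then there are words $w_1,\dots,w_s$, with $w_h$ of content $a^h$, such that
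\[
\bigl|\{h\mid w_h(j)=i\}\bigr|=c_i\qquad(1\le i\le r,\ 1\le j\le d).
\]
\end{lem}

\proof
Form the bipartite multigraph with left vertices $1,\dots,s$, right vertices $1,\dots,r$, and $a^h_i$ edges from $h$ to $i$. Each left vertex has degree $d$, and the right vertex $i$ has degree $dc_i$. Replace the latter by $c_i$ copies, giving $d$ of its edges to each copy. The new graph is bipartite and $d$-regular. By K\H{o}nig's theorem \cite{Ko}, its edge set is the disjoint union of $d$ perfect matchings. Let $w_h(j)$ be the letter $i$ such that the $j$-th matching joins $h$ to a copy of $i$. Every edge lies in exactly one matching, so $w_h$ has content $a^h$. Every matching meets each of the $c_i$ copies of $i$ once, which gives the displayed equality.
\qed

\subsection{Extension of invariants}

\begin{prop}\label{prop:key}
The restriction map $\C[\wt N]^{\wt H}\to\C[N]^H$ is surjective.
\end{prop}

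\proof
Write an element of $T$ as an array $(z_{ji})$, where $z_{ji}$ is the scalar by which its $j$-th entry acts on $V_i$. The equations of $T$ are $\prod_jz_{ji}=1$ for $i=1,\dots,r$. The torus $T$ acts trivially on $\wt N_0$, and it acts on $\wt N_w$ by the character
\[
\chi_w=\prod_{j=1}^d z_{j,w(j)} .
\]
The finite group $\mu=\{(\zeta_1,\dots,\zeta_r)\in Z^\times\mid \zeta_i^d=1 \text{ for all } i\}$ is contained in $H$. It acts trivially on $N_0$, and on $N_a$ by $\prod_i\zeta_i^{a_i}$.

We first show that every $\mu$-invariant polynomial on $N$ extends to a $T$-invariant polynomial on $\wt N$. A linear form on a summand of $N$ or of $\wt N$ will be regarded as a linear form on the whole space, zero on the other summands. The algebra $\C[N]^\mu$ is generated by $N_0^*$ and by the products
\[
\ell_1\cdots\ell_s,\qquad \ell_h\in N_{a^h}^*,\qquad a^1+\dots+a^s\in d\,\mathbb Z^r,
\]
with the $a^h$ mixed. An element of $N_0^*$ extends to an element of $\wt N_0^*$, and this is $T$-invariant. For a product as above, choose words $w_h$ as in Lemma~\ref{lem:konig}. By Lemma~\ref{lem:each}, $\ell_h$ is the restriction to $N$ of some $\wt\ell_h\in\wt N_{w_h}^*$. On $T$ we have
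\[
\prod_{h=1}^s\chi_{w_h}=\prod_{i=1}^r\Bigl(\prod_{j=1}^dz_{ji}\Bigr)^{c_i}=1 .
\]
Hence $\wt\ell_1\cdots\wt\ell_s$ is a $T$-invariant extension of $\ell_1\cdots\ell_s$.

Now let $P\in\C[N]^H$. It is $\mu$-invariant, so it has an extension $Q\in\C[\wt N]^T$. Since $H$ normalises $T$, the subspace $\C[\wt N]^T$ is $H$-stable. The Reynolds operator of the reductive group $H$ preserves this subspace and commutes with restriction. Applied to $Q$, it gives an extension of $P$ which is invariant under $HT=\wt H$.
\qed

\section{\bf The restriction theorem}

\subsection{Tensors}

\begin{thm}\label{thm:main}
Let $X=S^dV\otimes W$ or $X=\wedge^dV\otimes W$, and let $Y=V^{\otimes d}\otimes W$. There is an integer $k_0$ such that the restriction map
\[
\C[Y]^{\SL(V)^d}_{kn}\longrightarrow \C[X]^{\SL(V)}_{kn}
\]
is surjective for every $k\ge k_0$.
\end{thm}

\proof
Put $R=\C[Y]^{\wt G}$ and $R'=\C[X]^G$, and let $\phi\colon X\git G\to Y\git\wt G$ be the morphism given by restriction. By \eqref{eq:rings} we have to prove that the cokernel $C$ of $R\to R'$ is finite dimensional. We call the image of $0$ in either quotient its vertex.

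By Lemma~\ref{lem:closed}, $\phi$ sends the point given by a non-zero closed orbit $Gt$ to the point given by the non-zero closed orbit $\wt Gt$. Thus only the vertex maps to the vertex, and $R'/R_+R'$ is finite dimensional. By the graded Nakayama lemma, $R'$ is a finite $R$-module. By Lemma~\ref{lem:congr}, $\phi$ is injective on closed points.

Let $Gt$ be a non-zero closed orbit, with stabilisers $H$ and $\wt H$. Since $\sigma t=\pm t$ for $\sigma\in\fS_d$, the permutation action of $\fS_d$ on $\wt G$ preserves $\wt H$. The reductive group $\wt H\rtimes\fS_d$ acts on $Y$ and preserves $\wt\fg t$. Choose a complement $\wt S$ of $\wt\fg t$ which is stable under this group, and put $S=\wt S\cap X=\pi(\wt S)$. By \eqref{eq:tangent}, $S$ is an $H$-stable complement of $\fg t$ in $X$. The inclusion $S\subset\wt S$ is isomorphic, compatibly with the group actions, to the map $N\to\wt N$ of Section~\ref{s:normal}. Translation by $t$ gives a commutative diagram
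\[
\begin{CD}
S\git H @>>> \wt S\git\wt H\\
@VVV @VVV\\
X\git G @>{\phi}>> Y\git\wt G .
\end{CD}
\]
The vertical arrows are \'etale at the origin by \ref{ss:luna}\,(c). The top arrow is a closed immersion by Proposition~\ref{prop:key}. Hence $\phi$ induces a surjection of completed local rings at every closed point other than the vertex.

Let $\mathfrak n\neq R_+$ be a maximal ideal of $R$. As $\phi$ is finite and injective, $R'\otimes_R\widehat R_{\mathfrak n}$ is either zero or the completion of $R'$ at a single maximal ideal different from $R'_+$. In both cases $C\otimes_R\widehat R_{\mathfrak n}=0$. The finite $R$-module $C$ is therefore supported at the vertex, and so is finite dimensional.
\qed

\begin{cor}\label{cor:partial}
Let $d=d_1+\dots+d_s$ with all $d_i\ge1$, and put $Y'=S^{d_1}V\otimes\dots\otimes S^{d_s}V$. For all large $k$, every $\SL(V)$-invariant of degree $kn$ on $S^dV$ extends to an $\SL(V)^s$-invariant on $Y'$. The inclusion $S^dV\subset Y'$ induces a closed immersion
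\[
\bbP(S^dV)\git\SL(V)\hookrightarrow\bbP(Y')\git\SL(V)^s .
\]
The same holds with exterior powers in place of symmetric powers.
\end{cor}

\proof
We have $S^dV\subset Y'\subset V^{\otimes d}$, and an $\SL(V)^d$-invariant restricts to an $\SL(V)^s$-invariant on $Y'$. So the first assertion follows from Theorem~\ref{thm:main}. A homomorphism of finitely generated graded algebras which is surjective in all large degrees divisible by $n$ induces an everywhere defined closed immersion on $\Proj$. The alternating case is identical.
\qed

\subsection{The gradient morphism}\label{ss:grad}
The inclusion $S^dV\subset V\otimes S^{d-1}V$ is the map $f\mapsto\frac1d\sum_ix_i\otimes\partial f/\partial x_i$. By the first fundamental theorem for $\SL(V)$ \cite{We}, the invariants of $\sum_i x_i\otimes u_i\in V\otimes S^{d-1}V$ under $\SL(V)\times\{1\}$ are generated by the coordinates of $u_1\wedge\dots\wedge u_n$. They form the homogeneous coordinate ring of $\Gr(n,S^{d-1}V)$. Consequently
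\[
\bbP(V\otimes S^{d-1}V)\git\SL(V)^2=\Gr(n,S^{d-1}V)\git\SL(V),
\]
and the combinants of the partial derivatives are the restrictions to $S^dV$ of the $\SL(V)^2$-invariants on $V\otimes S^{d-1}V$.

\begin{thm}\label{thm:grad}
For all $n\ge2$ and $d\ge3$, the gradient morphism $\overline\nabla$ is a closed immersion. For all sufficiently large $k$, every invariant of degree $kn$ of forms of degree $d$ in $n$ variables is a combinant of the partial derivatives.
\end{thm}

\proof
This is Corollary~\ref{cor:partial} for $(d_1,d_2)=(1,d-1)$.
\qed

\begin{rem}
The restriction maps above are defined over $\mathbb Q$, and the formation of invariants commutes with field extensions. Hence the results of this section hold over every field of characteristic zero.
\end{rem}

\begin{rem}\label{rem:kempe}
For binary forms one can take $k_0=0$. By a theorem of Kempe \cite{Ke}, the multilinear invariants of $2k$ binary forms of degree $d$ are spanned, in symbolic notation, by products of $d$ bracket monomials, each of which involves every one of the $2k$ symbols once. Letting the $j$-th monomial act on the $j$-th tensor factor extends such a product to an $\SL(V)^d$-invariant.
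\end{rem}

\section{\bf Exceptional degrees}\label{s:exc}

In this section $d$ is even.

\subsection{A pairing between two spaces of invariants}\label{ss:pairing}
The construction below is a case of skew Howe duality \cite{Ho}; for its use with plethysms see \cite{MM}. Fix $k\ge1$ and put $m=kn$. Let $E=E'\oplus E''$, where $\dim E'=k$ and $\dim E''=k(d-1)$. Set
\[
M=\wedge^dE,\qquad M_0=E'\wedge(\wedge^{d-1}E'')\subset M .
\]

Let $\varphi\colon V^{\otimes d}\otimes E^{\otimes d}=(V\otimes E)^{\otimes d}\to\wedge^d(V\otimes E)$ be exterior multiplication. If $f\in V^{\otimes d}$ is symmetric, then $\varphi(f\otimes y)$ is unchanged when $y$ is replaced by its projection to $\wedge^dE$. If $\alpha\in E^{\otimes d}$ is alternating, then $\varphi(x\otimes\alpha)$ is unchanged when $x$ is replaced by its projection to $S^dV$. Since $\dim V\otimes E=md$, we can identify $\wedge^{md}(V\otimes E)$ with $\C$ and define
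\[
b(f,\alpha)=\varphi(f\otimes\alpha)^{\wedge m}\in\C\qquad(f\in S^dV,\ \alpha\in M).
\]
This polynomial has degree $m$ in each argument and is invariant under $\SL(V)\times\SL(E)$.

\begin{lem}\label{lem:span}
\begin{enumerate}
\item[(a)] The polynomials $b(-,\alpha)$, $\alpha\in M$, span $\C[S^dV]_m^{\SL(V)}$.
\item[(b)] The polynomials $b(-,\alpha)$, $\alpha\in M_0$, span the space of combinants of degree $m$ of the partial derivatives.
\item[(c)] The polynomials $b(f,-)$, $f\in S^dV$, span $\C[M]_m^{\SL(E)}$.
\end{enumerate}
\end{lem}

\proof
As $d$ is even, the expression
\[
\varphi(f\otimes y_1)\wedge\dots\wedge\varphi(f\otimes y_m)\leqno{(*)}
\]
is symmetric and multilinear in $y_1,\dots,y_m\in E^{\otimes d}$. By polarisation, the span in (a) is the span of all the functions $(*)$ of $f$. The span in (b) is the span of those with every $y_h$ in $E'\otimes E''^{\otimes(d-1)}$, since this subspace projects onto $M_0$.

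Choose a basis $e_1,\dots,e_{kd}$ of $E$ which is the union of bases of $E'$ and $E''$. It is enough to let each $y_h$ be a tensor product of basis vectors. Such a choice labels each of the $md$ slots of $f^{\otimes m}$ by one of the $e_i$. Now $V\otimes E=\bigoplus_iV\otimes e_i$, so $(*)$ is zero unless each label is used exactly $n$ times. In that case $(*)$ is, up to a non-zero constant, the contraction of $f^{\otimes m}$ with $kd$ determinants, the $i$-th of which is applied to the slots labelled $e_i$. By the first fundamental theorem these contractions span the invariants of degree $m$. This proves (a).

The labellings allowed in (b) give exactly those contractions in which the first slots of the $m$ copies of $f$ are contracted among themselves. By the first fundamental theorem for the two factors of $\SL(V)^2$, these span the restrictions of the invariants of degree $m$ on $V\otimes S^{d-1}V$. In view of \ref{ss:grad}, this proves (b).

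Part (c) is proved in the same way as (a), with the roles of $V$ and $E$ exchanged. One labels the $md$ slots of $\alpha^{\otimes m}$ by $x_1,\dots,x_n$, and obtains all its contractions with $n$ determinants of $E$.
\qed

\begin{prop}\label{prop:dual}
The quotient of $\C[S^dV]^{\SL(V)}_{kn}$ by the combinants of the partial derivatives is dual to the space of $\SL(E)$-invariants of degree $kn$ on $M$ which vanish on $M_0$.
\end{prop}

\proof
To a linear functional $\lambda$ on $\C[S^dV]_m^{\SL(V)}$ attach the invariant $\alpha\mapsto\lambda(b(-,\alpha))$ on $M$. This map is injective by Lemma~\ref{lem:span}\,(a). It is onto $\C[M]_m^{\SL(E)}$ by part (c), as one sees by taking $\lambda$ to be evaluation at $f$. By part (b), $\lambda$ kills the combinants if and only if its image vanishes on $M_0$.
\qed

\subsection{Invariants which are not combinants}
The pair $(M,M_0)$ does not depend on $n$, so Proposition~\ref{prop:dual} treats all $n$ at once.

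\begin{thm}\label{thm:exc}
Let $d\ge4$ be even. For every sufficiently large $k$, there are infinitely many $n$ for which forms of degree $d$ in $n$ variables have an invariant of degree $kn$ that is not a combinant of the partial derivatives. In particular, the integer $k_0$ of Theorem~\textup{\ref{thm:main}} cannot be chosen independently of $n$.
\end{thm}

\proof
Since $\SL(E)$ is semisimple, the fraction field of $\C[M]^{\SL(E)}$ is the field of rational invariants. By Rosenlicht's theorem (see \cite{PV}), the Krull dimension of $\C[M]^{\SL(E)}$ is therefore at least $\dim M-k^2d^2$. For fixed $d$ and $k\to\infty$,
\[
\dim M=\binom{kd}{d}\sim\frac{d^{d-1}}{(d-1)!}\,k^d,\qquad
\dim M_0=k\binom{k(d-1)}{d-1}\sim\frac{(d-1)^{d-1}}{(d-1)!}\,k^d .
\]
Hence $\dim M-k^2d^2>\dim M_0$ for large $k$, and then some non-zero homogeneous invariant $Q$ vanishes on $M_0$. The centre of $\SL(E)$ acts on $M$ through all the $k$-th roots of unity, so $\deg Q=kn_0$ for a positive integer $n_0$. Apply Proposition~\ref{prop:dual} to $Q^j$, with $n=jn_0$ and $j\ge2$.
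\qed

\begin{exa}
Take $d=4$ and $k=2$. The representations $M=\wedge^4\C^8$ of $\SL_8$ and $M_0=\C^2\otimes\wedge^3\C^6$ of $\SL_2\times\SL_6$ are the complexified isotropy representations of the symmetric spaces of types EV and EII. Their restricted root systems are $E_7$ and $F_4$ \cite[Chap.\,X]{He}. By the Chevalley restriction theorem for symmetric spaces (see \cite{KR}), the two rings of invariants are polynomial rings with generators of degrees
\[
2,6,8,10,12,14,18\qquad\text{and}\qquad 2,6,8,12 .
\]
In degree $10$ they have dimensions $4$ and $3$. So some non-zero invariant of degree $10$ on $M$ vanishes on $M_0$. By Proposition~\ref{prop:dual}, quartic forms in five variables have an invariant of degree $10$ which is not a combinant of the partial derivatives.
\end{exa}

\section{\bf Residues and associated forms}

\subsection{The associated form}
Put $\nu=n(d-2)$ and $\bbP=\bbP((S^\nu V)^*)$. Let $\Gr^\circ\subset\Gr(n,S^{d-1}V)$ be the affine open set where the resultant does not vanish. For $U\in\Gr^\circ$ with basis $u_1,\dots,u_n$, consider the functional
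\[
h\longmapsto \operatorname{Res}\begin{bmatrix} h\,\mathrm dx_1\wedge\dots\wedge\mathrm dx_n\\ u_1,\dots,u_n\end{bmatrix}\qquad(h\in S^\nu V).
\]
We use the formulas (R1), (R5) and (R8) for the residue symbol, stated in \cite[III, \S9]{RD} and proved in \cite{Co} and \cite{NS}. By (R8) the residue gives a perfect pairing on $\C[x_1,\dots,x_n]/(U)$. The socle of this algebra is its part of degree $\nu$, so the functional is non-zero. By (R1) a change of basis of $U$ only rescales it, and by (R5) it varies algebraically with $U$. We obtain an $\SL(V)$-equivariant morphism
\[
\mathbf A\colon\Gr^\circ\longrightarrow\bbP .
\]
This is the associated form morphism of \cite{AI2}. When $f$ defines a smooth hypersurface, its value at the gradient of $f$ is the \emph{associated form} of $f$, up to a scalar.

Fedorchuk and Isaev \cite{FI1} proved that if $U\in\Gr^\circ$ is polystable, then so is $\mathbf A(U)$. The following consequence is also theirs; we recall the deduction.

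\begin{prop}\label{prop:FI}
The morphism $\mathbf A$ induces a locally closed immersion $\Gr^\circ\git\SL(V)\to\bbP\git\SL(V)$.
\end{prop}

\proof
A functional on $S^\nu V$ defines, by multiplication, a linear map from $S^{d-1}V$ to $(S^{\nu-d+1}V)^*$. For $\mathbf A(U)$ the kernel of this map is $U$. Thus $\mathbf A$ has a left inverse on a locally closed subvariety of $\bbP$ containing its image $\Sigma$, and so $\mathbf A$ is a locally closed immersion.

The closure of any orbit in $\Gr^\circ$ contains an orbit closed in $\Gr^\circ$. The latter is polystable, so its image is a closed orbit of the semistable locus $\bbP^{ss}$. In particular $\Sigma\subset\bbP^{ss}$. Let $\partial\Sigma$ be the complement of $\Sigma$ in its closure in $\bbP^{ss}$, and let $p$ be the quotient map of $\bbP^{ss}$. If a fibre of $p$ met both $\Sigma$ and $\partial\Sigma$, its unique closed orbit would lie in both, which is absurd. Hence $\Sigma$ is closed in the inverse image of the open set $p(\bbP^{ss})\smallsetminus p(\partial\Sigma)$. The assertion follows from the exactness of taking invariants.
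\qed

\subsection{Smooth hypersurfaces}
Let $\mathcal U_{n,d}\subset\bbP(S^dV)\git\SL(V)$ be the moduli space of smooth hypersurfaces. It is the inverse image of $\Gr^\circ\git\SL(V)$ under $\overline\nabla$. The map in the next statement was known to be injective \cite{FI1}.

\begin{cor}\label{cor:ass}
The associated form defines a locally closed immersion
\[
\mathcal U_{n,d}\hookrightarrow\bbP\bigl((S^{n(d-2)}V)^*\bigr)\git\SL(V).
\]
\end{cor}

\proof
By Theorem~\ref{thm:grad}, $\overline\nabla$ restricts to a closed immersion of $\mathcal U_{n,d}$ into $\Gr^\circ\git\SL(V)$. Compose it with the immersion of Proposition~\ref{prop:FI}.
\qed

\end{document}
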